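\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ham}{{\mathcal H}}
\newcommand{\Egs}{{\mathcal E}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title{Keeping old promises:\\What continuity costs a political party in a spin-glass model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

Moore and Katzgraber proposed that a political party derive an Ising spin glass from questionnaire data on $N$ policies and adopt the low-lying state closest to its existing platform. For their Gaussian model on scale-free networks we prove that this gives a mean overlap of only $O(N^{-1/2})$ with any fixed platform, and we replace it by an optimal rule that reaches any prescribed overlap $r$. On every network the rule gives up at most a fraction $2r^2$ of the ground-state energy. On large expanding networks, scale-free ones included, every rule must give up a fraction of order $r^2$. We also bound the mean number of distinct low-lying states independently of $N$, and show that in a weak random field $H$ the overlap of the ground state with majority opinion is of order $H+N^{-1/2}$.

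\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Spin models are widely used to describe opinions, coalitions and elections \cite{galam,castellano}. Moore and Katzgraber \cite{mk} turned one into a tool for making decisions. A party puts $N$ possible policies to a sample of voters. The mean responses define fields $h_i$, and the correlations between responses define couplings $J_{ij}$. A manifesto is a configuration of spins, with $S_i=1$ if policy $i$ is adopted and $S_i=-1$ if it is not. A manifesto of low energy is popular and coherent in the sense of the model. The party also wants to stay close to what it has promised before. For this purpose Ref.~\cite{mk} advises it to identify the pure states, whose energies lie within $O(1)$ of each other, and to take the one with the largest overlap with its existing platform.

The procedure was illustrated by simulations with Gaussian couplings and fields on scale-free networks, at $N=512$ and field strength $H=0.1$. About four pure states were found per sample, and the ground state had an overlap of only about $0.05$ with the manifesto that follows the majority on every issue. It was left open how much continuity the procedure delivers, and what more continuity would cost.

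Here we answer both questions for this model, up to constant factors, at every field strength and on every network that is an expander. Choosing among pure states yields an overlap that vanishes as $N^{-1/2}$. The optimal rule is to treat the existing platform as an additional field. It reaches any overlap $r$ with one ground-state computation at the appropriate field, and it needs no search for pure states. The fraction of the ground-state energy that it gives up is of order $r^2$. For example, on any network an overlap of $0.2$ costs at most $8\%$.

Coupling to a reference configuration is a familiar device \cite{palassini}, and our contribution is the determination of what it achieves. In magnetic language, we prove that the zero-temperature equilibrium susceptibility is bounded above and below uniformly in the field strength $H\le 1$. For the Sherrington-Kirkpatrick (SK) model a finite susceptibility is part of the replica solution \cite{mpv,ledoussal}, and scale-free networks have been studied by replicas and by simulation \cite{kim,kjt,zhu}. The rigorous results closest to ours show that mean-field ground states have vanishing magnetization in zero field \cite{chl,cp}, that there are many distant states within an energy $o(N)$ or $\epsilon N$ of the optimum \cite{chl,dez}, and that ground states on lattices are chaotic \cite{chatterjee}. Near-maximizers of general Gaussian processes are studied in Ref.~\cite{ota}. We know of no earlier proof of the quadratic law on sparse networks.

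Section~\ref{sec:setup} defines the model and states the optimal rule with its guarantee. In Sec.~\ref{sec:properties} we count the low-lying states, use the count to prove the guarantee, and then determine the overlap with majority opinion. Section~\ref{sec:discussion} describes extensions and limitations. The Appendix verifies that scale-free networks have the expansion that we need.

\section{Setting up the tilted Hamiltonian}
\label{sec:setup}

The Hamiltonian is
\begin{equation}
\Ham(S)=-\sum_{i<j}J_{ij}S_iS_j-\sum_i h_iS_i ,\qquad S_i=\pm1 .
\label{ham}
\end{equation}
The $J_{ij}$ and $h_i$ are independent centered Gaussians with variances $w_{ij}$ and $H^2$, and $\E$ denotes the average over them on a fixed network. In Ref.~\cite{mk}, $w_{ij}=1$ on the edges and $w_{ij}=0$ elsewhere. We allow any symmetric weights $w_{ij}\ge0$, with $w_{ii}=0$, that make the network connected, and we take $N\ge2$.

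Let $k_i=\sum_jw_{ij}$ be the degree of site $i$ and $\bar k$ the mean degree. For a set $D$ of sites let $\partial(D)=\sum_{i\in D,\,j\notin D}w_{ij}$. The expansion of the network is
\begin{equation}
\phi=\min_{0<|D|\le N/2}\frac{\partial(D)}{|D|} ,
\end{equation}
and single sites show that $\phi\le\bar k$. The networks of Ref.~\cite{mk} have degree distribution ${\mathcal P}_k\propto k^{-\lambda}$ on $3\le k\le\sqrt N$. For every $\lambda>2$, a uniformly random network of this kind has bounded $\bar k$ and $\phi\ge0.03$ with probability tending to one (see the Appendix).

We write $-\Egs=\E\min_S\Ham(S)$ for the mean ground-state energy, and
\begin{equation}
\Delta(S)=\Ham(S)-\min_{S'}\Ham(S')
\end{equation}
for the cost of a manifesto. The existing platform is a fixed vector $\tau\in\{-1,1\}^N$. A {\em rule} is any way of choosing $S$ given $J$, $h$ and $\tau$. It may be randomized and may use unlimited computation. Its mean overlap and mean cost are
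\begin{equation}
r=\frac1N\,\E[\tau\cdot S],\qquad \delta=\E\,\Delta(S).
\end{equation}
The {\em tilted rule} of strength $b\ge0$ selects the ground state $S^b$ of
\begin{equation}
\Ham_b(S)=\Ham(S)-b\,\tau\cdot S .
\label{tilt}
\end{equation}

\begin{theorem}
\label{thm:price}
Let $H>0$ and $0<r<1$. For some $b$ the tilted rule has mean overlap $r$, and no rule with mean overlap at least $r$ has a smaller mean cost. This optimal cost $\delta^*(r)$ satisfies
\begin{equation}
\frac{\phi}{12\,\bar k}\left(r-\sqrt{\frac{2\pi}{N}}\right)_+^2
\;\le\;\frac{\delta^*(r)}{\Egs}\;\le\;2r^2 ,
\label{main}
\end{equation}
where $x_+=\max(x,0)$.
\end{theorem}

Neither bound involves $H$ or $\tau$, and the upper one does not involve the network. On scale-free networks $\Egs$ is of order $N$ at fixed $H$, so a rule with cost $\delta=O(1)$ has $r=O(N^{-1/2})$. This applies to every way of choosing among states within $O(1)$ of the ground-state energy.

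\section{Properties of the low-energy manifestos}
\label{sec:properties}

We use three standard facts about Gaussian vectors. In the last two, $f$ is an $L$-Lipschitz function of a standard Gaussian vector.

(i) If two Gaussian vectors have the same means and $\E(X_\alpha-X_\beta)^2\le\E(Y_\alpha-Y_\beta)^2$ for all $\alpha,\beta$, then $\E\max_\alpha X_\alpha\le\E\max_\alpha Y_\alpha$. This is the Sudakov-Fernique inequality (Theorem 2.2.3 of Ref.~\cite{adler}).

(ii) For all real $y$, $\E e^{y(f-\E f)}\le e^{y^2L^2/2}$ (Theorem 5.5 of Ref.~\cite{blm}).

(iii) If $f$ is odd, then $\Prob(|f|<s)\ge\erf[s/(\sqrt2L)]$ for $s>0$. This is the Gaussian isoperimetric inequality (Theorem 10.17 of Ref.~\cite{blm}) applied to $f$ and $-f$, which have median zero.

Write $-\Ham(S)=x\cdot v(S)$, where $x$ is a standard Gaussian vector and $v(S)$ has components $\sqrt{w_{ij}}\,S_iS_j$ and $HS_i$. The squared length $V=|v(S)|^2$ is the same for all $S$. The function $F(x)=\max_Sx\cdot v(S)$ is $\sqrt V$-Lipschitz and has mean $\Egs$. If $S$ and $S'$ differ exactly on the set $D$, put
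\begin{equation}
d(S,S')=\partial(D)+H^2|D| .
\end{equation}
Then $v(S)\cdot v(S')=V-2d(S,S')$ and $|v(S)-v(S')|^2=4d(S,S')$. The function $d$ obeys the triangle inequality, because it is a weighted count of the components in which $v(S)$ and $v(S')$ differ. Expansion enters the proofs only through
\begin{equation}
d(S,S')\ge\gamma\min(|D|,N-|D|),\qquad \gamma=\phi+H^2 .
\label{expand}
\end{equation}

With $L_i=\sqrt{k_i+H^2}$, the ground-state energy satisfies
\begin{equation}
\frac12\sqrt{\frac2\pi}\sum_iL_i\;\le\;\Egs\;\le\;\sqrt{\frac2\pi}\sum_iL_i .
\label{energy}
\end{equation}
For the upper bound, note that $d(S,S')\le\sum_{i\in D}L_i^2$, and use (i) to compare with $\sum_iL_iz_iS_i$, where the $z_i$ are independent standard Gaussians. For the lower bound, set the spins in the order $1,\ldots,N$, each along its field $h_i+\sum_{j<i}J_{ij}S_j$. This field is Gaussian with variance $\sigma_i^2=H^2+\sum_{j<i}w_{ij}$, so $\Egs\ge\sqrt{2/\pi}\sum_i\sigma_i$. The reverse order gives variances $\sigma_i'^2$ with $\sigma_i+\sigma_i'\ge L_i$, and we average the two bounds.

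Finally, define
\begin{equation}
a=\frac{\Egs}{\gamma N}\le\sqrt{\frac2\pi}\,\frac{\sqrt{\bar k+H^2}}{\phi+H^2} .
\label{adef}
\end{equation}
On scale-free networks $a$ is bounded uniformly in $N$ and in $H\ge0$.

\medskip
{\em The number of low-lying states.}---There are many low-energy configurations, since a few weakly pinned spins can always be reversed cheaply. We want to count only those that differ substantially.

\begin{theorem}
\label{thm:count}
Let $H\ge0$, $U>0$ and $\eta>0$. Each sample has a list of configurations such that every $S$ with $\Delta(S)\le U$ differs from some member of the list in at most $\eta N$ spins. The mean length of the list is at most $2\exp[aU/(2\eta)]$.
\end{theorem}

{\em Proof.} For $t>0$ let ${\mathcal L}_t$ be the set of configurations $S$ such that
\begin{equation}
\Ham(S)\le\Ham(S')+t\,d(S,S')\quad\text{for all }S' .
\end{equation}
Since $v(S)\cdot[v(S)-v(S')]=2d(S,S')$, this says exactly that $S$ is a ground state for the shifted disorder $x+tv(S)/2$. Changing variables in the Gaussian integral gives
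\begin{equation}
\Prob(S\in{\mathcal L}_t)=\E\left[{\bf 1}\{S\text{ is a ground state for }x\}\,
e^{t\,x\cdot v(S)/2-t^2V/8}\right].
\label{shift}
\end{equation}
Almost surely there are $n_0$ ground states, where $n_0=1$ for $H>0$ and $n_0=2$ for $H=0$. Summing over $S$ and using (ii), we obtain
\begin{equation}
\E|{\mathcal L}_t|=n_0\,\E\,e^{tF(x)/2-t^2V/8}\le n_0\,e^{t\Egs/2}.
\label{sumrule}
\end{equation}

Given any $S$, let $T$ minimize $\Ham(T)+t\,d(S,T)$. For every $S'$,
\[
\Ham(T)+t\,d(S,T)\le\Ham(S')+t\,d(S,S')\le\Ham(S')+t\,d(S,T)+t\,d(T,S') ,
\]
so $T\in{\mathcal L}_t$. The first inequality with $S'=S$ gives $t\,d(S,T)\le\Delta(S)$.

Now take $t=U/(\gamma\eta N)$. If $\Delta(S)\le U$, Eq.~(\ref{expand}) shows that $S$ differs from $T$ or from $-T$ in at most $\eta N$ spins. The list is therefore ${\mathcal L}_t\cup(-{\mathcal L}_t)$. For $H=0$ these two sets coincide. In both cases the mean length is at most $2e^{t\Egs/2}=2e^{aU/(2\eta)}$. $\square$

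The average in Eq.~(\ref{sumrule}) is the Wills functional, or Shtarkov sum, and its upper bound is classical \cite{vitale,mourtada}. The passage from $S$ to $T$ is Ekeland's variational principle \cite{ekeland}. Jensen's inequality gives the reverse bound $\E|{\mathcal L}_t|\ge n_0e^{t\Egs/2-t^2V/8}$. Hence Eq.~(\ref{sumrule}) is asymptotically an equality when $V=O(N)$ and $t=O(1/N)$.

Two configurations close to the same member of the list have overlap at least $1-4\eta$. Consequently, the largest family of states with $\Delta\le U$ and pairwise overlaps below $q$ has mean size at most
\begin{equation}
2\exp\left(\frac{2aU}{1-q}\right).
\label{packing}
\end{equation}
At fixed resolution, then, the number of low-lying states on scale-free networks stays bounded as $N\to\infty$. This is compatible with the $N^{1/6}$ growth proposed for the SK model \cite{aspelmeier}, which counts features on ever finer scales.

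\medskip
{\em The response to an additional field.}---Let $g$ be a standard Gaussian vector in $\mathbb{R}^N$, independent of $x$. The mean energy gained in an additional field $\mu g$ is
\begin{equation}
\Gamma(\mu)=\E\max_S\left[\mu\,g\cdot S-\Delta(S)\right].
\end{equation}

\begin{lemma}
\label{lem:response}
For $H\ge0$ and $\mu>0$,
\begin{equation}
\Gamma(\mu)\le3a\mu^2N+2\mu\sqrt N .
\label{response}
\end{equation}
\end{lemma}

One would like to compare the additional field with additional disorder of the original kind. In weak fields $H$ this fails for nearly opposite configurations, which have almost the same bond energies. We therefore compare only within cells of small diameter, and use Theorem~\ref{thm:count} to control the choice of cell. The division into a local term and a covering term follows a standard pattern \cite{mourtada}.

{\em Proof.} Put $\zeta=2/(\mu\sqrt N)$ and $y=4a+\zeta$. For $n=1,2,\ldots$, the $n$th shell consists of the configurations with $2(n-1)/y\le\Delta(S)<2n/y$. Apply Theorem~\ref{thm:count} with $U=2n/y$ and $\eta=1/4$, and assign each configuration in the shell to one list member within $N/4$ spins of it. This divides the shell into $N_n$ nonempty cells, where
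\begin{equation}
\E N_n\le2e^{4an/y}.
\label{cells}
\end{equation}
The cells depend on $x$ but not on $g$. Two configurations in the same cell differ in at most $N/2$ spins.

For a cell $B$ in shell $n_B$, let $W_B=\max_{S\in B}[\mu\,g\cdot S-\Delta(S)/2]$. Then
\begin{equation}
\max_S\left[\mu\,g\cdot S-\Delta(S)\right]
\le\max_B\left[W_B-\frac{n_B-1}{y}\right]
\le\frac1y\ln\sum_Be^{yW_B-(n_B-1)} .
\label{softmax}
\end{equation}
Within a cell, Eq.~(\ref{expand}) gives $\E_g(g\cdot S-g\cdot S')^2=4|D|\le|v(S)-v(S')|^2/\gamma$. Let $x'$ be an independent copy of $x$. We apply (i) at fixed $x$, and then enlarge the maximum to all configurations:
\[
\E_gW_B\le m(x)\equiv\E_{x'}\max_S\left[\frac{\mu}{\sqrt\gamma}\,x'\cdot v(S)-\frac{\Delta(S)}2\right]
=\frac12\left[\E_{x'}F\!\left(x+\frac{2\mu}{\sqrt\gamma}\,x'\right)-F(x)\right].
\]
The function $F$ is positively homogeneous of degree one, so
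\begin{equation}
\E\,m=\frac{\Egs}2\left(\sqrt{1+4\mu^2/\gamma}-1\right)\le a\mu^2N .
\label{scaling}
\end{equation}

As a function of $g$, $W_B$ is $\mu\sqrt N$-Lipschitz. By (ii), $\E_ge^{yW_B}\le\exp[y\,m(x)+y^2\mu^2N/2]$. Average Eq.~(\ref{softmax}) over $g$ and then over $x$, using concavity of the logarithm each time. With Eqs.~(\ref{cells}) and (\ref{scaling}) this yields
\[
\Gamma(\mu)\le a\mu^2N+\frac{y\mu^2N}2+\frac1y\ln\sum_{n\ge1}2e^{4an/y-(n-1)} .
\]
The sum equals $2e/(e^{\zeta/y}-1)\le2ey/\zeta$. Since $y/\zeta\ge1$, its logarithm is at most $\ln2+y/\zeta\le2y/\zeta$. Hence
\[
\Gamma(\mu)\le3a\mu^2N+\frac{\zeta\mu^2N}2+\frac2\zeta ,
\]
which is Eq.~(\ref{response}). $\square$

\medskip
{\em The price of continuity.}---We now prove Theorem~\ref{thm:price}. Let $r(b)$ and $\delta(b)$ be the mean overlap and mean cost of the tilted rule, and put
\begin{equation}
\widehat G(b)=\max_S\left[b\,\tau\cdot S-\Delta(S)\right],\qquad G(b)=\E\,\widehat G(b).
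\end{equation}
Every rule obeys
\begin{equation}
\delta\ge bNr-G(b),
\label{dual}
\end{equation}
with equality for the tilted rule of strength $b$. The tilted rule is therefore optimal for its overlap. The function $\widehat G$ vanishes at $b=0$ and has slope $\tau\cdot S^b$, so $G(b)=N\int_0^br(s)\,ds$.

We first show that each spin responds to the tilt. Fix a site $i$, and condition on all couplings not attached to $i$ and all fields other than $h_i$. Omit the term $(h_i+b\tau_i)S_i$ from $-\Ham_b$, and let $F_\pm$ be the maximum of what remains over configurations with $S_i=\pm1$. With $u_i=(F_+-F_-)/2$ we have, almost surely,
\begin{equation}
S_i^b=\sign(u_i+h_i+b\tau_i).
\label{cavity}
\end{equation}
Both $F_+$ and $F_-$ are $\sqrt{k_i}$-Lipschitz functions of the standardized couplings at $i$. Reversing all those couplings exchanges them. Thus $f_i=u_i+h_i$ is an odd, $L_i$-Lipschitz function of the standardized couplings and field at $i$. (This oddness is used with the Poincar\'e inequality in Ref.~\cite{franz} to bound a high-temperature susceptibility.) The law of $f_i$ is symmetric and has no atoms, so (iii) gives
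\begin{equation}
\E[\tau_iS_i^b]=\Prob(|f_i|<b)\ge\erf\left(\frac{b}{\sqrt2L_i}\right).
\label{site}
\end{equation}
In particular $r(0)=0$, and $r(b)\to1$ as $b\to\infty$. At each $b$ the ground state is almost surely unique, and hence locally constant in $b$. So $r(b)$ is continuous and takes every value in $(0,1)$.

For the upper bound on the cost, choose $b$ with $r(b)=r$ and write $r=\erf\xi$. Equation~(\ref{site}) implies
\begin{align}
\delta(b)=N\int_0^b[r-r(s)]\,ds
&\le\sum_i\int_0^\infty\left[r-\erf\left(\frac{s}{\sqrt2L_i}\right)\right]_+ds\nonumber\\
&=\sqrt{\frac2\pi}\left(1-e^{-\xi^2}\right)\sum_iL_i .
\label{upper}
\end{align}
Integrating $e^{-|z|^2}/\pi$ over a disk of radius $\xi$ and over the square that circumscribes it shows that $1-e^{-\xi^2}\le(\erf\xi)^2=r^2$. The lower bound in Eq.~(\ref{energy}) now gives $\delta(b)\le2r^2\Egs$.

For the lower bound on the cost, we use gauge invariance. For any signs $\epsilon_i$, the substitution $S_i\to\epsilon_iS_i$, $J_{ij}\to\epsilon_i\epsilon_jJ_{ij}$, $h_i\to\epsilon_ih_i$ preserves both the energy and the law of the disorder. So $G(b)$ is the same for all $\tau$, and we may take $\tau_i=\sign g_i$. Then $b\tau=\E[\mu g\,|\,\tau]$ with $\mu=\sqrt{\pi/2}\,b$, and Jensen's inequality gives
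\begin{equation}
G(b)\le\Gamma\left(\sqrt{\pi/2}\;b\right).
\label{jensen}
\end{equation}
By Eq.~(\ref{dual}) and Lemma~\ref{lem:response}, every rule satisfies
\[
\delta\ge\sqrt{\frac2\pi}\,\mu N\left(r-\sqrt{\frac{2\pi}N}\right)-3a\mu^2N
\]
for all $\mu>0$. Maximizing over $\mu$, we find
\begin{equation}
\delta\ge\frac{N}{6\pi a}\left(r-\sqrt{\frac{2\pi}N}\right)_+^2 .
\label{lower}
\end{equation}
Equation~(\ref{energy}) gives $\Egs^2\le(2/\pi)(\bar k+H^2)N^2$. Therefore
\[
\frac{N}{6\pi a\,\Egs}=\frac{\gamma N^2}{6\pi\Egs^2}\ge\frac{\phi+H^2}{12(\bar k+H^2)}\ge\frac{\phi}{12\,\bar k},
\]
and Theorem~\ref{thm:price} is proved. $\square$

The quadratic law also holds for individual samples. Fix $H$, and consider networks with $\phi$ bounded below and $\bar k$ bounded above. At least half of the $L_i$ are at most $2\sqrt{\bar k+H^2}$, so Eq.~(\ref{site}) gives $G(b)\ge cb^2N$ for $b\le1$ and some $c>0$. Equations~(\ref{response}) and (\ref{jensen}) give $G(b)\le Cb^2N$ for each fixed $b$ and large $N$, with $C$ independent of $b$. The function $\widehat G(b)$ is $2\sqrt V$-Lipschitz in $x$, and $V=O(N)$. By (ii), at each fixed $b>0$ the same bounds hold for $\widehat G(b)$ with constants $c/2$ and $2C$, except with probability exponentially small in $N$.

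Now fix $0<r\le c/2$, and take $b=2r/c$ and $b'=r/(4C)$. Outside the exceptional events,
\[
b\,\tau\cdot S^b\ge\widehat G(b)\ge brN,\qquad
\Delta(S^b)\le b\,\tau\cdot S^b\le\widehat G(2b)\le\frac{32C}{c^2}\,r^2N .
\]
Conversely, every $S$ with $\tau\cdot S\ge rN$ has $\Delta(S)\ge b'rN-\widehat G(b')\ge r^2N/(8C)$.

\medskip
{\em The overlap with majority opinion.}---The last quantity measured in Ref.~\cite{mk} is
\begin{equation}
q^{\rm diff}=\frac1N\sum_i\E\left[S_i^0\,\sign h_i\right],
\end{equation}
where $S^0$ is the ground state of $\Ham$.

\begin{theorem}
\label{thm:qdiff}
For $H>0$,
\begin{equation}
\frac{2}{\pi N}\sum_i\arctan\left[\max\left(\frac{H}{\sqrt{k_i}},\frac1{\sqrt{N-1}}\right)\right]
\le q^{\rm diff}\le\frac{12\sqrt{\bar k}}{\phi}\,H+\sqrt{\frac{8\pi}N} .
\label{qdiff}
\end{equation}
On scale-free networks with $\lambda>2$, $q^{\rm diff}$ is therefore of order $H+N^{-1/2}$, uniformly in $0<H\le1$.
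\end{theorem}

{\em Proof.} Use Eq.~(\ref{cavity}) with $b=0$. The variable $u_i$ is symmetric and independent of $h_i$, so $\E[S_i^0\sign h_i]=\Prob(|u_i|<|h_i|)$. We have seen that $u_i$ is odd and $\sqrt{k_i}$-Lipschitz in the standardized couplings at $i$. A reversal of all spins shows that it is also odd in the other $N-1$ standardized fields, and in these it is $H\sqrt{N-1}$-Lipschitz. For either Lipschitz constant $L$, (iii) gives
\[
\Prob(|u_i|<|h_i|)\ge\Prob(L|z|<H|z'|)=\frac2\pi\arctan\frac HL ,
\]
where $z$ and $z'$ are independent standard Gaussians. This proves the lower bound.

For the upper bound we prove more. Let the platform $\tau$ be any function of the fields $h$, and consider any rule, with mean overlap $r$ and mean cost $\delta$. A subscript $0$ on $\Egs$, $a$ or $\Gamma$ refers to the same network with $H=0$. For a fixed vector $p\in\mathbb{R}^N$ define
\[
\Psi(p)=\E_J\max_S\Big[\sum_{i<j}J_{ij}S_iS_j+p\cdot S\Big]-\Egs_0 .
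\]
This function is convex, vanishes at $p=0$, and is even in each component by gauge invariance. Hence $\Psi\ge0$. Moreover $\E\Psi(\mu g)=\Gamma_0(\mu)$. With $\mu=\sqrt{\pi/2}\,b$, convexity and the argument for Eq.~(\ref{jensen}) give
\begin{align*}
bNr-\delta&\le\E\Psi(h+b\tau)-\E\Psi(h)\\
&\le\tfrac12\E\Psi(2h)+\tfrac12\E\Psi(2b\tau)
\le\tfrac12\Gamma_0(2H)+\tfrac12\Gamma_0(2\mu).
\end{align*}
For $\mu\ge H$, Lemma~\ref{lem:response} turns this into
\[
\sqrt{\frac2\pi}\;r\le\frac{\delta}{\mu N}+6a_0(H+\mu)+\frac4{\sqrt N}.
\]
Take $\mu=H+\sqrt{\delta/(6a_0N)}$ and use Eq.~(\ref{adef}). The result is
\begin{equation}
r\le\frac{12\sqrt{\bar k}}{\phi}\,H+\sqrt{\frac{12\pi a_0\delta}N}+\sqrt{\frac{8\pi}N}.
\label{correlated}
\end{equation}
The case $\tau_i=\sign h_i$, $\delta=0$ is the upper bound in Eq.~(\ref{qdiff}). The last assertion follows because at least half of the sites have $k_i\le2\bar k$. $\square$

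The lower bound can be compared with the published simulations. For $N=512$, $H=0.1$ and ${\mathcal P}_k\propto k^{-\lambda}$ on $3\le k\le22$, its average over the degrees is about $0.032$ at $\lambda=2.5$ and $0.035$ at $\lambda=4.5$. Reference~\cite{mk} reports $0.046(2)$ and $0.052(2)$. With no adjustable parameter, the bound thus accounts for about two thirds of the measured overlap.

\section{Discussion}
\label{sec:discussion}

The pure states offer a party very little freedom. At fixed resolution there are boundedly many of them on average, and the best one has overlap $O(N^{-1/2})$ with a fixed platform. Equation~(\ref{correlated}) shows that even a platform built from the current opinion averages gains at most a further $O(H)$. Moderate continuity is nevertheless cheap, because its price is quadratic, and the tilted rule obtains it at the lowest possible mean cost.

Our lower bounds on the cost do not rely on a tree-like structure or on bounded degrees. They apply to clustered networks as long as these expand. They also apply to the SK model, $w_{ij}=1/N$, for which the coefficient $\phi/(12\bar k)$ is at least $1/24$. Some condition on the network is needed for a bound that is uniform in $H$. On a chain, the magnetization is known to grow as the cube root of a weak field \cite{chenma}.

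Part of the analysis extends beyond synthetic data. Let $H>0$ and add to Eq.~(\ref{ham}) any deterministic function of $S$, such as the Hamiltonian of a real survey. Let $\Egs$, $F$ and $a$ continue to refer to the Gaussian part alone. Theorem~\ref{thm:count} and Lemma~\ref{lem:response} remain true, with two changes in their proofs. In summing Eq.~(\ref{shift}) one uses $x\cdot v(S)\le F(x)$. In Eq.~(\ref{scaling}) one uses $\max(A+\theta X)\le\max(A+X)+(\theta-1)\max X$ for $\theta\ge1$. Equation~(\ref{lower}) then holds for a platform of independent random signs. The upper bound $2r^2$, by contrast, uses the fact that the couplings and fields are centered.

The constants in Eqs.~(\ref{main}) and (\ref{qdiff}) are not sharp. In particular, the upper bound on $q^{\rm diff}$ fixes the scaling but gives no numerical information at $H=0.1$. The tilted rule also still requires a spin-glass ground state, as the original procedure does. It remains open to find the exact coefficient of $r^2$ on sparse networks, and to decide whether the optimum can be approached in polynomial time.

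\appendix
\section{Expansion of the scale-free networks}

Random multigraphs with bounded mean degree and minimum degree three are known to expand \cite{gms}. The networks of Ref.~\cite{mk} have no multiple edges, so we include a proof for uniformly random simple graphs. It combines the usual union bound with a switching argument \cite{mckay}.

Let all $k_i\ge3$ and put $K=\sum_ik_i$. Let $\Lambda$ be the sum of the $k_{\max}+1$ largest degrees, and assume that $\Lambda=o(K)$. This holds with probability tending to one for degrees drawn from ${\mathcal P}_k\propto k^{-\lambda}$ on $3\le k\le\sqrt N$, with $\lambda>2$ and $K$ conditioned to be even. Indeed,
\[
\Lambda\le(\sqrt N+1)N^{1/4}+\sum_ik_i\,{\bf 1}\{k_i>N^{1/4}\},
\]
and the last sum has mean $o(N)$. The mean degree is bounded by the law of large numbers.

Give site $i$ a set of $k_i$ stubs. A uniform simple graph with these degrees is obtained from a uniform pairing of the stubs, conditioned on having no loops or multiple edges. Given that $j$ specified pairs are present, two further stubs $\alpha$ and $\beta$ are paired with probability at most $1/(K-2j-1-2\Lambda)$, provided the denominator is positive.

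To see this, take a simple pairing that contains the $j$ pairs and $\alpha\beta$. Choose another ordered pair $\alpha'\beta'$ in one of $K-2j-2$ ways, and replace $\alpha\beta$, $\alpha'\beta'$ by $\alpha\alpha'$, $\beta\beta'$. The result is simple unless the site of $\alpha'$ is equal or adjacent to that of $\alpha$, or the same holds for $\beta'$ and $\beta$. This excludes at most $2\Lambda$ choices. The new pairing contains the $j$ pairs but not $\alpha\beta$, and it determines both the old pairing and the choice. The stated bound follows.

Let $s(p)=-p\ln p-(1-p)\ln(1-p)$. A given set of $\ell'\le K/2$ stubs, with $\ell'$ even and positive, is paired within itself with probability at most
\begin{equation}
\prod_{j=0}^{\ell'/2-1}\frac{\ell'-2j-1}{K-2j-1-2\Lambda}
\le e^{o(\ell')}\binom{K/2}{\ell'/2}^{-1}
\le2\sqrt{\ell'}\;e^{o(\ell')-Ks(\ell'/K)/2}.
\label{closed}
\end{equation}
Here $o(\ell')/\ell'\to0$ uniformly as $N\to\infty$.

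For $0<z\le1$, the number of sets of sites with exactly $\ell\le K/2$ stubs is at most
\[
z^{-\ell}\prod_i(1+z^{k_i})\le z^{-\ell}(1+z^3)^{K/3}.
\]
At $z^3=\ell/(K-\ell)$ the right-hand side equals $e^{Ks(\ell/K)/3}$.

If such a set $D$ has $\partial(D)\le\ell/100$, then $\ell'\ge0.99\,\ell$ of its stubs are paired among themselves. The other stubs can be chosen in at most $e^{\ell s(0.01)}$ ways. Concavity of $s$ gives $s(\ell'/K)\ge0.99\,s(\ell/K)$ and $Ks(\ell/K)\ge2\ell\ln2$. The latter implies $\ell s(0.01)\le0.041\,Ks(\ell/K)$. Since $1/3+0.041-0.495<-0.12$, Eq.~(\ref{closed}) shows that for large $N$ the probability that any such $D$ exists is at most
\[
\sum_{3\le\ell\le K/2}2\sqrt\ell\;e^{-Ks(\ell/K)/10}
\le\sum_{3\le\ell\le K/2}2\sqrt\ell\,\left(\frac\ell K\right)^{\ell/10}.
\]
Each term tends to zero and is at most $2\sqrt\ell\,2^{-\ell/10}$, so the sum tends to zero.

Finally, if $|D|\le N/2$, then $D$ and its complement both have at least $3|D|$ stubs, and one of them has at most $K/2$. Hence $\phi\ge0.03$ with probability tending to one.

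\end{document}
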